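\documentclass[11pt,leqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Thm}{Theorem.}[section]
\theorembodyfont{\rm}
\newtheorem{Rem}[Thm]{Remark.}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\begin{center}
{\bfseries\Large A short proof of stationarity and ergodicity\\[1mm]
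for an affine two factor model}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{\textit{2020 Mathematics Subject Classifications\/}: 60J25, 60J80, 37A30.}
\footnote{\textit{Key words and phrases\/}: affine process, stationary distribution, ergodic theorem, compound Poisson distribution.}

\vspace*{-8mm}

\begin{abstract}
We reprove the stationarity and ergodicity theorems of Barczy, D\"oring, Li and Pap for the affine two factor model built on an $\alpha$-root process.
The first factor has a Poisson mixture as its law, and the second is conditionally Gaussian.
It follows that every transition probability is absolutely continuous with respect to the stationary distribution, so Birkhoff's theorem applies from every initial value.
This argument uses no transition density, Lyapunov function or coupling, and it treats all $\alpha\in(1,2]$ at once.
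\end{abstract}

\section{Introduction}

The subject of this note is the system
\begin{align}\label{SDE}
 \begin{cases}
  \dd Y_t=(a-bY_t)\,\dd t+Y_{t-}^{1/\alpha}\,\dd L_t,\\
  \dd X_t=(m-\theta X_t)\,\dd t+Y_t^{1/2}\,\dd B_t,
 \end{cases}
 \qquad t\geq0,
\end{align}
with parameters $a,b,\theta>0$, $m\in\RR$ and $\alpha\in(1,2]$.
The noises $L$ and $B$ are independent.
The process $B$ is a standard Wiener process, and so is $L$ when $\alpha=2$.
When $\alpha<2$, $L$ is the centred $\alpha$-stable process with L\'evy measure $C_\alpha r^{-1-\alpha}\,\dd r$ on $(0,\infty)$, where $C_\alpha:=1/(\alpha\Gamma(-\alpha))$.

The solution is affine in the sense of Duffie et al.~\cite{DFS}.
Barczy et al.~\cite[Theorems 3.1 and 4.1]{BDLP} showed that it converges in law to a unique stationary distribution $\mu$ and that, for $\alpha=2$, time averages of $\mu$-integrable functions converge almost surely, whatever the initial value.
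Their proof and later ones are discussed at the start of Sections \ref{Sec_stat} and \ref{Sec_erg}.

Our aim is a short proof of both theorems.
The point is that the ergodic theorem does not require any estimate of the distance between the law at time $t$ and $\mu$.
It is enough to compare their null sets.
Conditional Gaussianity reduces this comparison to the first factor.
There, the probability of an event is, up to a positive factor, a power series in the starting point with non-negative coefficients.
If it vanishes at one positive starting point, it therefore vanishes at all starting points.

Section \ref{Sec_model} lists the four standard results that we quote and computes the transition semigroup.
Section \ref{Sec_stat} proves stationarity (Theorem \ref{Thm_stat}), and Section \ref{Sec_erg} proves ergodicity for every $\alpha\in(1,2]$ (Theorem \ref{Thm_erg}).
The statement in \cite{BDLP} tacitly supposes that the time integrals exist.
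We show that they can diverge only at time $0$, and Remark \ref{Rem_zero} gives an example where they do.
The closing Theorem \ref{Thm_rate} is a supplement on which the main results do not depend.
It recovers the exponential convergence obtained in \cite{BDLP} and \cite{JKR}, and the properties of $\mu$ for $\alpha=2$.

\section{The affine two factor model}\label{Sec_model}

Put $\RR_+:=[0,\infty)$ and $D:=\RR_+\times\RR$.
We write $z=(y,x)$ for points of $D$, $Z_t:=(Y_t,X_t)$, $\nu(f):=\int f\,\dd\nu$, and
\[
 h_\lambda(z):=\ee^{-\lambda_1y+i\lambda_2x},\qquad \lambda=(\lambda_1,\lambda_2)\in D.
\]
An initial value is any $D$-valued random vector $Z_0$ independent of $(L,B)$, and $(\cF_t)_{t\geq0}$ is the usual augmentation of the filtration generated by $Z_0$, $L$ and $B$.
A subscript on $\PP$ or $\EE$ indicates the starting point or the initial law.

Besides basic stochastic calculus, we use the following facts.
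\begin{itemize}
\item[(a)] \emph{Existence.}
For every $a\geq0$, the first equation in \eqref{SDE} has a pathwise unique non-negative c\`adl\`ag strong solution.
See \cite[Corollary 6.3]{FuLi} for $\alpha<2$ and \cite[Chapter IV, Example 8.2]{IW} for $\alpha=2$.
\item[(b)] \emph{Continuity theorem.}
A law $\nu$ on $D$ is determined by its transform $\nu(h_\lambda)$, $\lambda\in D$.
If such transforms converge pointwise to a function $\Phi$ that is continuous at $0$, then the laws converge weakly to a law with transform $\Phi$.
(Both marginals are tight by \cite[XIII.1 and XV.3]{Fel}.)
\item[(c)] \emph{L\'evy--Khintchine formula} \cite[XIII.7]{Fel}.
If $\ee^{-y\psi}$ is the Laplace transform of a law on $\RR_+$ for every $y>0$, then
$\psi(p)=dp+\int(1-\ee^{-pr})\,\ell(\dd r)$ for some $d\geq0$ and some measure $\ell$ on $(0,\infty)$.
\item[(d)] \emph{Birkhoff's theorem} \cite[Chapter 10]{Kal}.
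If $(\xi_t)_{t\geq0}$ is measurable and strictly stationary with $\EE|\xi_0|<\infty$, then $T^{-1}\int_0^T\xi_s\,\dd s$ converges almost surely as $T\to\infty$.
\end{itemize}
The second equation in \eqref{SDE} is linear, and its unique solution is
\begin{equation}\label{X}
 X_t=\ee^{-\theta t}X_0+m_t+\int_0^t\ee^{-\theta(t-s)}Y_s^{1/2}\,\dd B_s,
 \qquad m_t:=\frac m\theta(1-\ee^{-\theta t}).
\end{equation}

The contents of the next theorem are known (see \cite{BDLP,DFS,JKR}), and we include the direct verification.
We allow $a=0$ here, because that case is needed later.

\begin{Thm}\label{Thm_model}
Let $a\geq0$, $b,\theta>0$, $m\in\RR$ and $\alpha\in(1,2]$.
\begin{enumerate}
\item For each $\lambda\in D$, the equation
\begin{equation}\label{ODE}
 v_t'=-bv_t-\frac1\alpha v_t^\alpha+\frac12\ee^{-2\theta t}\lambda_2^2,\qquad v_0=\lambda_1,
\end{equation}
has a unique non-negative solution $v_t=v_t(\lambda)$, $t\geq0$. For $t>0$ it satisfies
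\begin{align}
 v_t(\lambda)&\leq\lambda_1\ee^{-bt}+\tfrac12\lambda_2^2k_t,
 &k_t&:=\int_0^t\ee^{-b(t-s)-2\theta s}\,\dd s,\label{decay}\\
 v_t(\lambda_1,0)&\leq c_t,
 &c_t&:=\Big(\frac{\alpha b}{\ee^{(\alpha-1)bt}-1}\Big)^{1/(\alpha-1)}.\label{bounded}
\end{align}
\item The process $Z$ is time homogeneous Markov, and its semigroup is given by
\begin{equation}\label{transform}
 P_th_\lambda(z)=\exp\Big\{-yv_t(\lambda)-a\int_0^tv_s(\lambda)\,\dd s+i\lambda_2(\ee^{-\theta t}x+m_t)\Big\}.
\end{equation}
\item Under $\PP_z$, given the path of $Y$, the variable $X_t$ is normal with mean $\ee^{-\theta t}x+m_t$ and variance
$S_t:=\int_0^t\ee^{-2\theta(t-s)}Y_s\,\dd s$.
If $a>0$ and $t>0$, then $S_t>0$ almost surely.
\end{enumerate}
\end{Thm}

\noindent{\bf Proof.}
{\bf (i):} With $v^\alpha$ read as $0$ for $v<0$, the right side of \eqref{ODE} is locally Lipschitz in $v$ and positive for $v<0$.
So there is a unique maximal solution, and it is non-negative.
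Integrating $(\ee^{bt}v_t)'\leq\frac12\lambda_2^2\ee^{(b-2\theta)t}$ gives \eqref{decay}, which also excludes explosion.
Now let $\lambda_2=0$.
By uniqueness, $v$ is either identically zero or always positive.
In the latter case $w:=v^{1-\alpha}+1/(\alpha b)$ solves $w'=(\alpha-1)bw$.
Hence $w_t\geq\ee^{(\alpha-1)bt}/(\alpha b)$, which is \eqref{bounded}.

{\bf (ii):} Let $\cA$ be the operator giving the drift in It\^o's formula for \eqref{SDE}.
For $(p,q)\in D$,
\[
 \cA h_{(p,q)}(z)=\Big(-p(a-by)+\frac{p^\alpha}\alpha y+iq(m-\theta x)-\frac{q^2}2y\Big)h_{(p,q)}(z).
\]
For $\alpha<2$ this uses $\int_0^\infty(\ee^{-pr}-1+pr)C_\alpha r^{-1-\alpha}\,\dd r=p^\alpha/\alpha$, with $py^{1/\alpha}$ in place of $p$.
Denote the right side of \eqref{transform} by $u(t,z)$.
As a function of $z$, it is a multiple of $h_{(p,q)}$ with $p=v_t(\lambda)$ and $q=\ee^{-\theta t}\lambda_2$, so \eqref{ODE} gives $\partial_tu=\cA u$.
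Thus $u(t-s,Z_s)$, $s\in[0,t]$, is a local martingale.
It is bounded by $1$, hence a martingale, and $\EE(h_\lambda(Z_t)\,|\,\cF_s)=u(t-s,Z_s)$.
By (b), this proves (ii).

{\bf (iii):} The strong solution $Y$ is independent of $B$, so the first claim follows from \eqref{X}.
Let $\tau:=\inf\{s\geq0:Y_s>0\}$.
Stopping the first equation at $\tau$ gives $Y_{s\wedge\tau}=y+a(s\wedge\tau)$.
Since $Y$ vanishes on $[0,\tau)$, the assumption $a>0$ forces $\tau=0$.
Right continuity then gives $S_t>0$.
\proofend

\section{Stationarity}\label{Sec_stat}

The following is Theorem 3.1 of Barczy et al.~\cite{BDLP}.
Jin et al.~\cite{JKR2} and Friesen et al.~\cite{FJR} have since treated general subcritical affine processes.
As in \cite{BDLP}, we let $t\to\infty$ in \eqref{transform}.
Two standard observations shorten the work: the limit has to be continuous only at the origin, and its invariance follows from the continuity of $P_th_\lambda$.

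\begin{Thm}\label{Thm_stat}
Let $a,b,\theta>0$, $m\in\RR$ and $\alpha\in(1,2]$.
\begin{enumerate}
\item For every initial value, the law of $(Y_t,X_t)$ converges weakly as $t\to\infty$ to the law $\mu$ on $D$ given by
\begin{equation}\label{limit}
 \mu(h_\lambda)=\exp\Big\{-a\int_0^\infty v_s(\lambda)\,\dd s+i\frac m\theta\lambda_2\Big\},\qquad\lambda\in D.
\end{equation}
\item If $Z_0$ has law $\mu$, then $Z$ is strictly stationary. No other initial law has this property.
\end{enumerate}
\end{Thm}

\noindent{\bf Proof.}
{\bf (i):} We have $k_t\leq t\ee^{-\min(b,2\theta)t}$ and $\int_0^\infty k_t\,\dd t=1/(2b\theta)$.
So \eqref{decay} gives
\[
 \lim_{t\to\infty}v_t(\lambda)=0,\qquad
 0\leq\int_0^\infty v_s(\lambda)\,\dd s\leq\frac{\lambda_1}b+\frac{\lambda_2^2}{4b\theta}.
\]
Hence the right side $\Phi(\lambda)$ of \eqref{limit} is continuous at $0$, and $P_th_\lambda(z)\to\Phi(\lambda)$ for every $z$.
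By bounded convergence, $\EE h_\lambda(Z_t)=\EE P_th_\lambda(Z_0)\to\Phi(\lambda)$, and (b) applies.

{\bf (ii):} Since $P_th_\lambda$ is bounded and continuous, (i) gives
\[
 \mu(P_th_\lambda)=\lim_{s\to\infty}\EE P_th_\lambda(Z_s)=\lim_{s\to\infty}\EE h_\lambda(Z_{s+t})=\mu(h_\lambda).
\]
Thus $\mu P_t=\mu$, and the Markov process started from $\mu$ is strictly stationary.
By (i), any invariant law equals $\mu$.
\proofend

\section{Ergodicity}\label{Sec_erg}

For $\alpha=2$, Barczy et al.~\cite{BDLP} construct a positive transition density from the Bessel function formula for the law of $Y_t$.
They then verify the Foster--Lyapunov criteria of Meyn and Tweedie \cite{MT}, obtain exponential ergodicity, and deduce the convergence of time averages from it.
Bolyog and Pap \cite{BP} apply the same criteria to more general diffusions.
Jin et al.~\cite{JKR} apply them for $\alpha<2$, where positivity of the density is proved by Fourier inversion and contour integration.

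The other established method is coupling.
It gives convergence in total variation for $Y$ alone (Li and Ma \cite{LiMa}) and for classes of $(1+1)$-affine processes (Chen and Li \cite{ChenLi}).
It also gives convergence in Wasserstein distances (Friesen et al.~\cite{FJR}, Bao and Wang \cite{BW}), from which \cite{FJR} derives an ergodic theorem in $L^p$.

The proof below uses neither method, but its ingredients have precedents.
Conditioning on $Y$ is taken from \cite{BDLP}.
The bound \eqref{bounded} is an instance of Grey's criterion \cite{Grey}, and the resulting compound Poisson representation is classical; see Li \cite{Li}.
Evans and Perkins \cite{EP} used Poisson clusters to prove absolute continuity between the laws of superprocesses with different initial states.
Passing from a stationary start to an arbitrary one by absolute continuity is also a known device; compare Asmussen and Glynn \cite{AG} for Markov chains.
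Our contribution is to combine these ideas so that $P_t(z,\cdot)$ is compared directly with $\mu$, without identifying the null sets of either.

\begin{Thm}\label{Thm_erg}
Let $a,b,\theta>0$, $m\in\RR$ and $\alpha\in(1,2]$, and let the initial value be arbitrary.
Let $f$ be a real Borel function with $\mu(|f|)<\infty$.
Then, almost surely, $s\mapsto f(Y_s,X_s)$ is locally integrable on $(0,\infty)$ and
\begin{equation}\label{LLN_eps}
 \lim_{T\to\infty}\frac1T\int_\varepsilon^Tf(Y_s,X_s)\,\dd s=\mu(f)\qquad\text{for all }\varepsilon>0.
\end{equation}
In particular,
\begin{equation}\label{LLN}
 \PP\Big(\lim_{T\to\infty}\frac1T\int_0^Tf(Y_s,X_s)\,\dd s=\mu(f)\Big)=1
\end{equation}
whenever the integrals in \eqref{LLN} exist as real numbers, that is, whenever $\int_0^1|f(Y_s,X_s)|\,\dd s<\infty$ almost surely.
\end{Thm}

\noindent{\bf Proof.}
{\bf Step 1.} Fix $t>0$. We first compare the laws of $Y_t$ for different starting points.
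By \eqref{transform} with $a=0$, the function $\psi(p):=v_t(p,0)$ satisfies the hypothesis of (c).
It is bounded by \eqref{bounded}, so letting $p\to\infty$ shows that $d=0$ and that $\ell$ has finite mass $|\ell|$.
Return to the given $a>0$, and let $\rho$ be the law of $Y_t$ under $\PP_0$.
By \eqref{transform}, $\EE_z\ee^{-pY_t}=\ee^{-y\psi(p)}\EE_0\ee^{-pY_t}$.
Expanding the exponential and comparing Laplace transforms, we get
\begin{equation}\label{series}
 \PP_z(Y_t\in H)=\ee^{-y|\ell|}\sum_{n=0}^\infty\frac{y^n}{n!}\,(\rho*\ell^{*n})(H)
\end{equation}
for Borel sets $H\subset\RR_+$.
If this vanishes for one $z$ with $y>0$, then all coefficients vanish, and so it vanishes for every $z\in D$.

{\bf Step 2.} Next we prove that
\begin{equation}\label{ac}
 P_t(z,\cdot)\ll\mu\qquad\text{for all }t>0,\ z\in D.
\end{equation}
For a Borel set $A\subset D$, let $A^*$ be the Borel set of those $r\geq0$ for which the section $\{x:(r,x)\in A\}$ has positive Lebesgue measure.
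A normal law with positive variance has the same null sets as Lebesgue measure.
Conditioning on $Y$ and using Theorem \ref{Thm_model}(iii), we therefore obtain
\begin{equation}\label{sections}
 P_t(z,A)=0\quad\Longleftrightarrow\quad\PP_z(Y_t\in A^*)=0.
\end{equation}
Suppose that $\mu(A)=0$.
By invariance, $P_t(z,A)=0$ for $\mu$-almost every $z$.
At least one such $z$ has $y>0$, because $\mu(h_{(1,0)})<1$ by \eqref{limit}.
Now \eqref{sections} and Step 1 give $P_t(z,A)=0$ for every $z$.

{\bf Step 3.} We treat the stationary process.
Write $M_Tf:=T^{-1}\int_0^Tf(Z_s)\,\dd s$, which exists for all $T$, $\PP_\mu$-almost surely, by Fubini's theorem.
If $g$ is bounded and continuous, then $P_tg\to\mu(g)$ pointwise by Theorem \ref{Thm_stat}.
So the covariance $R(t):=\mu(gP_tg)-\mu(g)^2$ tends to $0$, and
\[
 \EE_\mu\big(M_Tg-\mu(g)\big)^2\leq\frac2T\int_0^T|R(t)|\,\dd t\to0.
\]
Such functions $g$ are dense in $L^1(\mu)$, and by stationarity
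\[
 \EE_\mu|M_Tf-\mu(f)|\leq2\mu(|f-g|)+\EE_\mu|M_Tg-\mu(g)|.
\]
Hence $M_Tf\to\mu(f)$ in $L^1(\PP_\mu)$.
By (d), the convergence also holds $\PP_\mu$-almost surely.

{\bf Step 4.} Let $G$ be the measurable set of c\`adl\`ag paths $\omega:\RR_+\to D$ for which $f\circ\omega$ is integrable on bounded intervals and $T^{-1}\int_0^Tf(\omega_s)\,\dd s\to\mu(f)$.
By Step 3, $\PP_z(Z\in G)=1$ for $\mu$-almost every $z$.
For any initial value and any $\varepsilon>0$, the law of $Z_\varepsilon$ is absolutely continuous with respect to $\mu$, by \eqref{ac}.
So the Markov property gives
\[
 \PP\big((Z_{\varepsilon+s})_{s\geq0}\in G\big)=\EE\big(\PP_{Z_\varepsilon}(Z\in G)\big)=1.
\]
Taking $\varepsilon=1/n$, $n\in\NN$, proves the local integrability and \eqref{LLN_eps}.
A finite integral over $[0,1]$ does not affect the limit, and \eqref{LLN} follows.
\proofend

\begin{Rem}\label{Rem_zero}
The integrals in \eqref{LLN} exist if $f$ is bounded on bounded sets.
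They also exist if the law of $Z_0$ is absolutely continuous with respect to $\mu$, since Step 4 then works with $\varepsilon=0$.
Their existence is not listed as a hypothesis in \cite[Theorem 4.1]{BDLP}, but it has to be understood there, as the following example shows.

Let $\alpha=2$.
Solving \eqref{ODE} gives $\int_0^tv_s(p,0)\,\dd s=2\log\big(1+p(1-\ee^{-bt})/(2b)\big)$.
Hence, under $\PP_0$, $Y_t$ has the Gamma law with shape $2a$ and rate $2b/(1-\ee^{-bt})$.
In particular, $Y_t>0$ almost surely and $\EE_0Y_t\leq at$.
The first marginal of $\mu$ is the Gamma law with shape $2a$ and rate $2b$.

Now take $a>1$ and $f(y,x):=y^{-2}\mathbf 1_{\{y>0\}}$, so that $\mu(f)<\infty$.
Put $I:=\int_0^Tf(Z_s)\,\dd s$.
For $0<\varepsilon\leq T$, Jensen's inequality gives $I\geq\varepsilon^3(\int_0^\varepsilon Y_s\,\dd s)^{-2}$, and so $\EE_0(I^{-1/2})\leq a\varepsilon^{1/2}/2$.
Letting $\varepsilon\downarrow0$, we find that $I=\infty$ almost surely, for every $T>0$.
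\proofend
\end{Rem}

The main results are now proved.
The Foster--Lyapunov method also yields a rate of convergence; see the proof of \cite[Theorem 4.1]{BDLP} and \cite[Theorem 6.1]{JKR}.
The next theorem obtains these rates directly, together with the description of $\mu$ in \cite[Theorem 4.2]{BDLP}.
We split off the initial value as in \cite{LiMa,FJR}.
A negative moment of $S_t$ is bounded through its Laplace transform, as Chen and Ma \cite{ChenMa} do for occupation integrals.

\begin{Thm}\label{Thm_rate}
Let $a,b,\theta>0$, $m\in\RR$, $\alpha\in(1,2]$ and $0<\beta<\min(b/2,\theta)$.
\begin{enumerate}
\item There is a constant $C$ such that, for all $t\geq0$ and $z\in D$,
\[
 \delta_t(z):=\sup_A|P_t(z,A)-\mu(A)|\leq C(1+\|z\|)\ee^{-\beta t}.
\]
\item Let $\alpha=2$.
Then $\mu$ has a Lebesgue density and finite moments of all orders, and its first marginal is the Gamma law with shape $2a$ and rate $2b$.
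With $V(z):=1+\|z\|^2$, there is a constant $C'$ such that, for all $t\geq0$ and $z\in D$,
\[
 \sup_{|g|\leq V}|P_tg(z)-\mu(g)|\leq C'V(z)\ee^{-\beta t/2}.
\]
\end{enumerate}
\end{Thm}

\noindent{\bf Proof.}
{\bf (i):} We may assume $t\geq1$.
Let $Z$ start from $0$, and let $\tZ=(\tY,\tX)$ be an independent solution with $a=m=0$ started from $z$.
By \eqref{transform}, $Z_t+\tZ_t$ has law $P_t(z,\cdot)$.
Shifting a normal law of variance $S$ by $r$ changes the probability of any set by at most $|r|(2\pi S)^{-1/2}$.
Conditioning on $Y$ and $\tZ_t$ thus gives
\begin{equation}\label{shift}
 |P_t(z,A)-P_t(0,A)|\leq\PP(\tY_t\neq0)+\EE|\tX_t|\cdot\EE_0\big((2\pi S_t)^{-1/2}\big).
\end{equation}

We first bound the last factor. By Theorem \ref{Thm_model},
\[
 \EE_0\big((2\pi S_t)^{-1/2}\big)=\frac1{2\pi}\int_\RR\EE_0\ee^{-q^2S_t/2}\,\dd q
 \leq\frac1{2\pi}\int_\RR\exp\Big\{-a\int_0^1v_s(0,q)\,\dd s\Big\}\dd q=:K.
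\]
The function $v_s(0,q)$ never exceeds $M:=|q|^{2/\alpha}$, since its derivative is negative above that level.
Integrating \eqref{ODE} over $[0,1]$ gives
\[
 \kappa M^\alpha\leq M+(b+M^{\alpha-1})\int_0^1v_s(0,q)\,\dd s,\qquad\kappa:=\frac{1-\ee^{-2\theta}}{4\theta}.
\]
For large $|q|$ the integral is therefore at least $\kappa M/2\geq\kappa|q|/2$, and so $K<\infty$.

Letting $\lambda_1\to\infty$ in \eqref{transform} and using \eqref{bounded}, we get $\PP(\tY_t\neq0)\leq yc_t$.
Fatou's lemma for the local martingale $\ee^{bt}Y_t-a\int_0^t\ee^{bs}\,\dd s$ gives $\EE_0Y_t\leq a/b$, and likewise $\EE\tY_t\leq y\ee^{-bt}$.
By \eqref{X},
\[
 \EE_0X_t^2\leq\frac{m^2}{\theta^2}+\frac a{2b\theta},\qquad\EE\tX_t^2\leq\ee^{-2\theta t}x^2+yk_t.
\]
So $\mu$ has a finite first moment, and the right side of \eqref{shift} is at most
\[
 yc_t+K\big(\ee^{-\theta t}|x|+\sqrt{yk_t}\,\big)\leq\mathrm{const}\cdot(1+\|z\|)\ee^{-\beta t}.
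\]
Integrating this bound against $\mu$ controls $|\mu(A)-P_t(0,A)|$, and the triangle inequality gives (i).

{\bf (ii):} The marginal was found in Remark \ref{Rem_zero}.
If $A$ is Lebesgue null, then so is $A^*$, whence $\PP_\mu(Y_1\in A^*)=0$.
By \eqref{sections} and invariance, $\mu(A)=0$.

For $n\in\NN$, the function $\cA V^n$ equals $-2n(by^2+\theta x^2)V^{n-1}$ plus a polynomial of degree less than $2n$.
So $\cA V^n+\beta V^n$ is bounded above, say by $\beta K_n$ with $K_n>0$.
It\^o's formula and Fatou's lemma give $P_tV^n\leq\ee^{-\beta t}V^n+K_n$, and then $\mu(V^n)\leq K_n$ by weak convergence.
Finally, let $|g|\leq V$.
The Cauchy--Schwarz inequality for the measure $|P_t(z,\cdot)-\mu|$, whose mass is $2\delta_t(z)\leq2$, gives
\[
 |P_tg(z)-\mu(g)|^2\leq2\delta_t(z)\big(P_tV^2(z)+\mu(V^2)\big)\leq2\ee^{-\beta t}V(z)^2+4K_2\delta_t(z).
\]
Part (i) completes the proof.
\proofend

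\medskip

For $\alpha=2$, finiteness of the moments and stationarity give $\mu(\cA g)=0$ for every polynomial $g$.
The choice $g(y,x)=y^nx^p$ yields the recursion from which the individual moments are computed in \cite{BDLP}.

\end{document}
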